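\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\czero}{\mathrm{CAT}(0)}
\newcommand{\comm}[2]{N_{#1}[#2]}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Isom}{\mathrm{Isom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Commensurators and finite conjugacy classes]{Commensurators of abelian subgroups via finite conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ act properly on a Hadamard manifold and let $H\le G$ be semisimple, finitely generated and virtually abelian. Huang and Prytu{\l}a proved that the commensurator of $H$ is the normalizer of a finite index subgroup of $H$. We give a short proof, by exhibiting a finite index subgroup of $H$ whose minimal set contains a whole orbit of the commensurator. We also give short proofs of their companion results for $\czero$ cube complexes and for products of symmetric spaces and Euclidean buildings.
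\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{Background and motivation}
Two subgroups of a group $G$ are \emph{commensurable} when their intersection has finite index in each of them. Given $H\le G$, the elements of $G$ that conjugate $H$ to a subgroup commensurable with $H$ form its \emph{commensurator} $\comm{G}{H}$. For every finite index subgroup $H'\le H$ we have
\[
N_G(H')\le \comm{G}{H'}=\comm{G}{H}.
\]
Motivated by classifying spaces for families of subgroups, Huang and Prytu{\l}a \cite{HP} studied how much of the commensurator these normalizers account for.

\begin{defn}[Condition (C), \cite{HP}]
The subgroup $H$ satisfies \emph{Condition~(C)} if each finitely generated subgroup of $\comm{G}{H}$ lies in $N_G(H')$ for some finite index subgroup $H'\le H$.
\end{defn}

Leary and Minasyan \cite{LM} found abelian subgroups of $\czero$ groups that violate this condition. It holds for finitely generated abelian subgroups of biautomatic groups, by work of Valiunas \cite{Val} extending \cite{LM}, and of hierarchically hyperbolic groups, by work of Azuelos and Hagen \cite{AH}. The purpose of this note is to simplify the proofs of the main results of \cite{HP}.

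\subsection*{Structure of the commensurators}
All actions are by isometries. A \emph{Hadamard manifold} is a simply connected, complete, smooth Riemannian manifold of sectional curvature $\le 0$. A subgroup is called \emph{semisimple} if the displacement function of each of its elements attains its infimum. Our main goal is the following statement, which is \cite[Theorem~1.2]{HP}.

\begin{thm}[Theorem~\ref{thm:hadamard}]\label{introthm:hadamard}
Let $H$ be a semisimple, finitely generated, virtually abelian subgroup of a group $G$ acting properly on a Hadamard manifold. Then $\comm{G}{H}=N_G(H')$ for some finite index subgroup $H'\le H$. This group is finitely generated whenever the action of $G$ is also cocompact.
\end{thm}

This conclusion already fails for a product of two trees \cite[Proposition~9.1]{HP}. Its substitute for singular spaces is \cite[Theorem~1.3]{HP}, which we also reprove.

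\begin{thm}[Theorem~\ref{thm:cube} and Proposition~\ref{prop:building}]\label{introthm:singular}
Let $H$ be a finitely generated virtually abelian subgroup of a group $G$ acting properly on $X$. Then $H$ satisfies Condition~\textup{(C)} in each of the following cases.
\begin{enumerate}
\item The space $X$ is a $\czero$ cube complex of finite dimension, and the action is cubical.
\item The subgroup $H$ is semisimple, and $X$ is a finite product of nonflat irreducible symmetric spaces of noncompact type and irreducible thick Euclidean Tits buildings with cocompact affine Weyl groups.
\end{enumerate}
\end{thm}

We do not revisit the results of \cite{HP} on highest subgroups or on Bredon dimension.

\subsection*{Comments on the proof}
The only earlier proof of Theorem~\ref{introthm:hadamard} known to us is the original one. It splits the action of $\comm{G}{H}$ on the parallel set $F\times F^\perp$ of a flat, and constructs an invariant convex ``core'' in $F^\perp$, which need not be closed. It then uses the structure theorem for convex subsets of Riemannian manifolds to find an invariant smooth submanifold of the core. The subgroup $H'$ is a characteristic subgroup of the kernel of the action on this submanifold.

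We need none of these steps. Take a free abelian subgroup $A$ of finite index in $H$ and a point $x$ in its minimal set. Choose $g_1,\dots,g_m\in\comm{G}{H}$ so that the directions from $x$ to the points $g_ix$ span the directions to the whole orbit $\comm{G}{H}x$. A computation with inner products in the tangent space at $x$ shows that this orbit lies in the minimal set of $B=A\cap\bigcap_i g_iAg_i^{-1}$. By properness, elements of $B$ then have finite conjugacy classes in $\comm{G}{H}$, and both assertions follow. The idea of exploiting a finite basis of a tangent space is already in \cite[Section~4]{HP}, where it is applied to the submanifold mentioned above. The simplification is to apply it directly to one orbit in the ambient manifold.

For Theorem~\ref{introthm:singular} we use the linear action of $\comm{G}{H}$ on $A\otimes\mathbb R$, as in \cite{LM,Val}. In the cubical case, combinatorial translation length is an invariant polyhedral norm, so flats and their intersections with hyperplanes play no role. The formula for this norm is due to Cornulier \cite[Proposition~6.B.3]{Cor}, and we include its proof. Deducing finiteness from an invariant polyhedral function is the strategy that Valiunas \cite{Val} used for biautomatic groups. For buildings the saving is smaller: we keep the idea of \cite[Section~6]{HP}, which is to use the cell structure at infinity, and only shorten its implementation.

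\subsection*{Organization of the paper}
Sections~\ref{sec:C} and~\ref{sec:cat0} contain standard algebraic and geometric background. Theorem~\ref{introthm:hadamard} is proved in Section~\ref{sec:smooth}, and the two cases of Theorem~\ref{introthm:singular} in Sections~\ref{sec:cube} and~\ref{sec:buildings}. The last three sections can be read in any order.

\section{Background on Condition (C)}
\label{sec:C}
Throughout the paper, $H\le G$ is finitely generated and virtually abelian, and $A\le H$ is a free abelian subgroup of finite index. The two lemmas below are elementary; compare \cite[Section~3.1]{HP} and \cite[Section~2.1]{LM}. Only the first is needed for Theorem~\ref{introthm:hadamard}.

\begin{lem}\label{lem:fc}
Let $K\le\comm{G}{H}$, and let $B\le H$ have finite index. If each element of $B$ has finitely many $K$--conjugates, then $K\le N_G(H')$ for some finite index subgroup $H'\le H$.
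\end{lem}

\begin{proof}
As $B$ is finitely generated, there are only finitely many subgroups $gBg^{-1}$ with $g\in K$. They are all commensurable with $H$. Let $H'$ be their intersection.
\end{proof}

Regard $A$ as a lattice in $V=A\otimes\mathbb R$. For $g\in\comm{G}{H}$, the subgroup $A_g=A\cap g^{-1}Ag$ has finite index in $A$. Hence there is a unique linear automorphism $\rho(g)$ of $V$ such that $\rho(g)a=gag^{-1}$ for all $a\in A_g$. This defines a homomorphism
\[
\rho\colon \comm{G}{H}\to GL(V).
\]

\begin{lem}\label{lem:rho}
If $\rho$ has finite image, then $H$ satisfies Condition~\textup{(C)}.
\end{lem}

\begin{proof}
Let $K\le\comm{G}{H}$ be finitely generated. The subgroup $K_0=K\cap\ker\rho$ has finite index in $K$, so it has a finite generating set $S$. Then $K_0$ centralizes the finite index subgroup $B=A\cap\bigcap_{g\in S}A_g$ of $H$, and Lemma~\ref{lem:fc} applies.
\end{proof}

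\section{General \texorpdfstring{$\czero$}{CAT(0)} facts}
\label{sec:cat0}
Let $X$ be a $\czero$ space. For an isometry $b$ put $|b|=\inf_{p\in X}d(p,bp)$, and let $\Min(b)$ be the closed convex set on which the infimum is attained. For a group $B$ put $\Min(B)=\bigcap_{b\in B}\Min(b)$. A semisimple isometry $b$ is \emph{hyperbolic} if $|b|>0$.

A proper action has finite point stabilizers, so its semisimple elements of infinite order are hyperbolic. If closed balls in $X$ are compact, as in a Hadamard manifold, then properness says that $\{g\in G: d(x,gx)\le R\}$ is finite for all $x$ and $R$.

\begin{thm}[{\cite[Theorems~II.6.8 and~II.7.1]{BH}}]\label{thm:standard}
The following hold in any $\czero$ space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:axis} An isometry $c$ is hyperbolic if and only if it translates some geodesic line, called an axis, by a positive amount. This amount equals $|c|$. The axes of $c$ are parallel and their union is $\Min(c)$.
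\item\label{it:product} If $c$ is hyperbolic, then $\Min(c)$ is a metric product $Y\times\mathbb R$ on which $c(z,t)=(z,t+|c|)$. An isometry commuting with $c$ preserves $\Min(c)$, and acts on it as the product of an isometry of $Y$ and a translation of $\mathbb R$.
\item\label{it:torus} If $A\cong\mathbb Z^n$ acts properly by semisimple isometries, then $\Min(A)$ is non-empty. It contains an invariant $n$--flat on which $A$ acts as a lattice of translations.
\end{enumerate}
\end{thm}

The next lemma is classical; compare \cite[Theorem~3.2]{Rua}. We use it only for the assertion about finite generation.

\begin{lem}\label{lem:centralizer}
Let $G$ act properly and cocompactly on a proper $\czero$ space $X$, and let $B\le G$ be semisimple and free abelian of finite rank. Then the centralizer $Z_G(B)$ is finitely generated.
\end{lem}

\begin{proof}
Fix a basis $b_1,\dots,b_n$ of $B$ and a compact set $D$ with $GD=X$. If $gD$ meets $\Min(B)$, then each $g^{-1}b_jg$ moves some point of $D$ by $|b_j|$. By properness, such elements $g$ give only finitely many tuples $(g^{-1}b_jg)_j$, so they lie in finitely many cosets $Z_G(B)g$. Thus $Z_G(B)$ acts cocompactly on the non-empty closed convex set $\Min(B)$. It is finitely generated by the \v{S}varc--Milnor lemma \cite[Proposition~I.8.19]{BH}.
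\end{proof}

\section{The Hadamard manifold case}
\label{sec:smooth}
Let $X$ be a Hadamard manifold. For $x\in X$, write $\log_x\colon X\to T_xX$ for the inverse of the exponential map.

\begin{lem}\label{lem:span}
Let $b$ be a hyperbolic isometry of $X$, let $x\in\Min(b)$, and let $y\in\Min(b^k)$ for some $k\ge1$. If $\log_xy$ lies in the linear span of $\log_x\Min(b)$, then $y\in\Min(b)$.
\end{lem}

\begin{proof}
Every axis of $b$ is an axis of $b^k$, so $|b^k|=k|b|$ and the convex set $P=\Min(b^k)$ contains $\Min(b)$. By Theorem~\ref{thm:standard}\ref{it:product} with $c=b^k$, we have $P=Y\times\mathbb R$ and $b(z,t)=(\beta z,t+|b|)$ for an isometry $\beta$ of $Y$. The isometry $r=\beta\times\mathrm{id}$ of $P$ satisfies
\[
d(p,bp)^2=d(p,rp)^2+|b|^2\qquad(p\in P),
\]
so its fixed point set is exactly $\Min(b)$. In particular $rx=x$.

For $p,q\in P$, the number $\langle\log_xp,\log_xq\rangle$ is determined by the lengths of the segments $[x,p],[x,q]\subset P$ and the angle between them. The Riemannian angle equals the Alexandrov angle \cite[Corollary~II.1A.7]{BH}, which is defined by the metric of $P$. Hence
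\[
\langle\log_x rp,\log_x rq\rangle=\langle\log_xp,\log_xq\rangle\qquad(p,q\in P).
\]
Put $v=\log_xy$ and $v'=\log_xry$. Taking $p=y$ and $q\in\Min(b)$ shows that $v'-v$ is orthogonal to $\log_x\Min(b)$, and therefore to $v$. Taking $p=q=y$ gives $\|v'\|=\|v\|$. Since $\|v'\|^2=\|v\|^2+\|v'-v\|^2$, we get $v'=v$. Thus $ry=y$, that is, $y\in\Min(b)$.
\end{proof}

\begin{thm}\label{thm:hadamard}
Let $H$ be a semisimple, finitely generated, virtually abelian subgroup of a group $G$ acting properly on a Hadamard manifold. Then $\comm{G}{H}=N_G(H')$ for some finite index subgroup $H'\le H$. This group is finitely generated whenever the action of $G$ is also cocompact.
\end{thm}

\begin{proof}
Pick $x\in\Min(A)$ by Theorem~\ref{thm:standard}\ref{it:torus}, and note that $gx\in\Min(gAg^{-1})$ for all $g\in G$. As $T_xX$ is finite dimensional, there are $g_1,\dots,g_m\in\comm{G}{H}$ such that the span of the vectors $\log_x(g_ix)$ contains $\log_x(gx)$ for every $g\in\comm{G}{H}$. The subgroup
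\[
B=A\cap g_1Ag_1^{-1}\cap\dots\cap g_mAg_m^{-1}
\]
has finite index in $H$, and $\Min(B)$ contains $x,g_1x,\dots,g_mx$.

Let $b\in B$ be non-trivial, hence hyperbolic, and let $g\in\comm{G}{H}$. Some positive power $b^k$ lies in $gAg^{-1}$, so $gx\in\Min(b^k)$. Lemma~\ref{lem:span} gives $gx\in\Min(b)$, which means that
\[
d(x,g^{-1}bgx)=|b|.
\]
By properness, $b$ has finitely many conjugates in $\comm{G}{H}$. Lemma~\ref{lem:fc} now provides a finite index subgroup $H'\le H$ with $\comm{G}{H}\le N_G(H')$. The opposite inclusion always holds.

Finally, $Z_G(B)\le\comm{G}{H}$ is the stabilizer of an ordered basis of $B$ under conjugation. This basis has a finite orbit, so $Z_G(B)$ has finite index in $\comm{G}{H}$. If the action is cocompact, then $Z_G(B)$ is finitely generated by Lemma~\ref{lem:centralizer}, and hence so is $\comm{G}{H}$.
\end{proof}

\begin{remark}
For a real analytic metric, minimal sets are complete totally geodesic submanifolds. Then $\log_x\Min(b)$ is a linear subspace and Lemma~\ref{lem:span} is immediate. Comparing the minimal sets of an isometry and of its powers is a familiar device in that setting \cite{BGS}. For a smooth metric $\Min(b)$ may have a boundary, and the hypothesis $y\in\Min(b^k)$ takes the place of analyticity.
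\end{remark}

\section{The cube complex case}
\label{sec:cube}
Let $X$ be a $\czero$ cube complex, let $x$ be a vertex, and let $d_1$ be the edge-path metric on vertices. Recall that $d_1$ counts separating hyperplanes, and that each hyperplane bounds two halfspaces \cite{Sag}.

\begin{lem}[{Cornulier \cite[Proposition~6.B.3]{Cor}}]\label{lem:length}
If $A\cong\mathbb Z^n$ acts cubically on $X$, then there are homomorphisms $\chi_1,\dots,\chi_s\colon A\to\mathbb Z$ such that the function $a\mapsto 2d_1(x,ax)-\sum_i|\chi_i(a)|$ is bounded on $A$.
\end{lem}

\begin{proof}
Let $U$ be the set of halfspaces containing $x$. Then
\[
2d_1(x,ax)=|U\triangle aU|=\sum_O|U_O\triangle aU_O|,
\]
where $O$ runs over the $A$--orbits of halfspaces and $U_O=U\cap O$. Fix a basis $T$ of $A$. If $O$ misses the finite set $\bigcup_{t\in T}(U\triangle tU)$, then $U_O$ is $A$--invariant and its term vanishes. It therefore suffices to treat each of the finitely many other orbits.

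Identify $O$ with a quotient group of $A$. In its Cayley graph with respect to $T$, only finitely many edges join $U_O$ to its complement. We may modify $U_O$ by a finite set, since this changes $|U_O\triangle aU_O|$ by a bounded function of $a$. In particular, the term is bounded if $U_O$ is finite or cofinite in $O$. Otherwise the abelian group $O$ has more than one end, so $O\cong\mathbb Z\times E$ with $E$ finite. Up to a finite set, $U_O$ is then $\mathbb Z_{\ge0}\times E$ or its complement. For either of these two sets the term equals $|E|\,|\pi(a)|$, where $\pi\colon A\to O\to\mathbb Z$ is the projection. So this orbit contributes $\chi=|E|\pi$.
\end{proof}

\begin{thm}\label{thm:cube}
Let $G$ act properly and cubically on a finite dimensional $\czero$ cube complex. Then every finitely generated virtually abelian subgroup $H\le G$ satisfies Condition~\textup{(C)}.
\end{thm}

\begin{proof}
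Extend the $\chi_i$ of Lemma~\ref{lem:length} linearly to $V$, and put $\nu=\sum_i|\chi_i|$. For $a\in A$ we have
\[
\nu(a)=\lim_{k\to\infty}\frac{2d_1(x,a^kx)}{k}.
\]
This limit does not depend on $x$, so it is unchanged when $a$ is conjugated in $G$. Thus, for $g\in\comm{G}{H}$, the equality $\nu\circ\rho(g)=\nu$ holds on the lattice $A_g$. By homogeneity and continuity it holds on $V$.

The seminorm $\nu$ is a norm. Otherwise the integral forms $\chi_i$ would all vanish on some non-trivial $a\in A$. Then $\langle a\rangle$ would have bounded orbits in the complete $\czero$ space $X$, hence a fixed point \cite[Corollary~II.2.8]{BH}, contradicting properness.

The unit ball of $\nu$ is therefore a compact polytope. Its vertices span $V$ and are permuted by the image of $\rho$. So this image is finite, and Lemma~\ref{lem:rho} applies.
\end{proof}

\begin{remark}
Finite dimensionality was used only to obtain the fixed point. By a theorem of Gerasimov, a cubical action with bounded orbits on any $\czero$ cube complex has a finite orbit of vertices; see \cite[Section~7.G]{Cor}. Hence Theorem~\ref{thm:cube} holds in arbitrary dimension, for every cubical action with finite vertex stabilizers.
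\end{remark}

\section{The case of symmetric spaces and Euclidean buildings}
\label{sec:buildings}
Let $X$ be a product as in Theorem~\ref{introthm:singular}(2). We use the same two standard facts as \cite{HP}; see \cite[Sections~3 and~4]{KL}. First, the Tits boundary $\partial_TX$ is a thick spherical building, namely the join of the boundaries of the factors. By thickness, its open chambers are the components of its set of manifold points, so $\Isom(X)$ acts on it by simplicial isometries. Second, the boundary of every flat of $X$ lies in an apartment \cite[Proposition~3.9.1]{KL}, which is a finite subcomplex.

\begin{prop}\label{prop:building}
Let $G$ act properly on such a product $X$. Then every semisimple, finitely generated, virtually abelian subgroup $H\le G$ satisfies Condition~\textup{(C)}.
\end{prop}

\begin{proof}
Let $F$ be a flat for $A$ given by Theorem~\ref{thm:standard}\ref{it:torus}. If two points of a $G$--orbit in $\partial_TX$ lie in the same open simplex, then they differ by one of the finitely many isometries of that simplex. Since $\partial_TF$ meets finitely many open simplices, it meets each $G$--orbit in a finite set.

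Identify $V$ with the space of translations of $F$. A non-trivial $a\in A$ is then the vector of length $|a|$ pointing to the attracting endpoint $a^+\in\partial_TF$ of its axes. Given $g\in\comm{G}{H}$, choose $k\ge1$ with $a^k\in A_g$. The vector $k\rho(g)a$ is the element $ga^kg^{-1}$ of $A$, which has translation length $k|a|$ and attracting endpoint $ga^+$. Thus $\rho(g)a$ has length $|a|$ and points to the finite set $Ga^+\cap\partial_TF$. So each element of a basis of $A$ has a finite orbit under $\rho$. Hence $\rho$ has finite image, and Lemma~\ref{lem:rho} applies.
\end{proof}

\end{document}
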